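\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,bm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\leb}{\bm{\lambda}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathsf{CA}_0}
\newcommand{\AC}[1]{\Sigma^1_{#1}\text{-}\mathsf{AC}_0}
\newcommand{\QFAC}{\mathsf{QF}\text{-}\mathsf{AC}}
\newcommand{\Reg}{(\mathsf{Reg})}
\newcommand{\DLM}{\Delta^1_2\text{-}\mathsf{LM}}
\newcommand{\SLM}{\Sigma^1_2\text{-}\mathsf{LM}}
\newcommand{\sd}{\mathbin{\triangle}}
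\newcommand{\res}{{\upharpoonright}}
\newcommand{\val}[1]{\lVert #1\rVert}
\DeclareMathOperator{\pr}{pr}

\title[Second order consequences of the Lebesgue measure]
{The second order consequences of the Lebesgue measure in higher order arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreuzer proved that, in the presence of Feferman's $\mu$, the existence of a Lebesgue measure on all subsets of the Cantor space is $\Pi^1_2$-conservative over $\ACA$. We show that it is conservative for all second order sentences, even if every set is required to be measurable in the classical sense. The same holds over $\CA1$ when the Suslin functional is added.

One level higher this fails. With a functional for $\Sigma^1_2$-comprehension, the second order consequences are exactly those of $\CA2$ plus the measurability of $\Delta^1_2$ sets. From this level up to Kleene's $\exists^3$, the axiom is $\Pi^1_3$-conservative but not $\Sigma^1_3$-conservative, and its $\Pi^1_4$ consequences are those of $\Delta^1_2$-measurability.
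\end{abstract}

\maketitle

This paper is about the axiom $(\leb)$, which says that a $\sigma$-additive measure extending the Lebesgue measure is defined on all subsets of $2^\N$. Kreuzer \cite{Kre15} formulated it in higher order arithmetic and proved that $\ACA^\omega+(\mu)+(\leb)$ is $\Pi^1_2$-conservative over $\ACA^\omega$, and so over $\ACA$. We know of no later improvement of this theorem. It leaves open what $(\leb)$ proves beyond $\Pi^1_2$, and how it interacts with functionals stronger than $\mu$.

Our first result removes the restriction to $\Pi^1_2$. Every model of $\ACA$ is the second order part of a model of $\ACA^\omega+(\mu)+(\leb)$ in which all sets are Lebesgue measurable. The same is true for $\CA1$ and the Suslin functional. We then follow $(\leb)$ through the remaining comprehension functionals. Full conservativity stops at the functional for $\Sigma^1_2$-comprehension, and there we determine the second order consequences exactly. At all higher levels, including $\exists^3$, we determine the $\Pi^1_4$ consequences. A full axiomatization at those higher levels remains open.

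Without $(\leb)$, the conservativity of the base systems goes back to Hunter's term models \cite{Hun08}; see also \cite{ST26}. For ultrafilters, the step from $\Pi^1_2$-conservativity to full conservativity was made by Towsner \cite{Tow14} and by Montalb\'an and Shore \cite{MS18}. Aguilera, Kouptchinsky and Yokoyama \cite{AKY26} showed that $\CA1$ proves analytic sets measurable. Normann \cite{Nor18}, extending work of Sacks and Tanaka, showed that the Suslin functional computes the measures of the sets generated by the Suslin operation. In set theory, Solovay found that random reals produce a total measure without any inaccessible cardinal; see \cite{Sac69,Sol06}. The link between random reals and $\Delta^1_2$-measurability is due to Ihoda and Shelah \cite{IS89}.

Our proofs are model theoretic. At the lowest level we combine Hunter's idea of using only arithmetical functionals with the observation, used in \cite{Kre15}, that the measure of an arithmetical set is arithmetical in its parameters. The higher levels use versions of Choquet's capacitability argument, of Ulam's matrix, and of Solovay's random extension, all of which we prove in the form needed.

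Section~\ref{sec:log} fixes the systems. Section~\ref{sec:meas} states the results and outlines the method. Sections~\ref{sec:con} and~\ref{sec:mod} contain the measure theory and the model theory, and Section~\ref{sec:proof} the proofs of the theorems. Section~\ref{sec:ext} adds the Baire property and countable choice.

\section{Logical Systems}\label{sec:log}

We use Kohlenbach's $\mathsf{RCA}_0^\omega$ \cite{Koh05}, as in \cite{Kre15}. It has the combinators $\Pi$ and $\Sigma$ in all finite types, the recursor $R_0$, $\Sigma^0_1$-induction, extensionality in all types, and the quantifier-free choice schema $\QFAC^{1,0}$. We write $\tau(\sigma)$ for the type of functions from $\sigma$ to $\tau$.

The axiom $(\mu)$ provides a functional with $f(\mu(f))=0$ whenever $f$ has a zero. For $k\ge1$, the axiom $(\mathsf S_k)$ provides a type $2$ functional deciding a universal $\Sigma^1_k$ formula; $\mathsf S_1$ is the Suslin functional. The axiom $(\exists^3)$ provides a functional deciding whether a given type $2$ object has a zero. For $1\le k<\infty$ put
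\begin{align*}
\HH_0&:=\ACA^\omega+(\mu), & \HH_k&:=\HH_0+(\mathsf S_k), & \HH_\infty&:=\HH_0+(\exists^3),\\
\CC_0&:=\ACA, & \CC_k&:=\CA k, & \CC_\infty&:=\mathsf Z_2 .
\end{align*}
Identifying sets with their characteristic functions, the second order part of a model of $\HH_k$ is a model of $\CC_k$. We read $\Sigma^1_0$ as arithmetical and $\Sigma^1_\infty$ as second order definable. Formulas may contain number and set parameters unless we say otherwise.

We quote the following from \cite{Sim09}.
\begin{enumerate}[label=(F\arabic*)]
\item $\ACA$ proves K\"onig's lemma, the normal form theorem for $\Sigma^1_1$ formulas, and that a tree is well-founded iff its Kleene--Brouwer order is a well-order (Sections III.7 and V.1).
\item $\CA1$ proves arithmetical transfinite recursion, that of any two well-orders one is isomorphic to an initial segment of the other, and Kond\^o's theorem that each $\Pi^1_1$ relation has a $\Pi^1_1$ uniformization (Sections V.6, VI.1 and VI.2).
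\item Let $2\le k\le\infty$, $M'\models\CC_k$ and $P\in M'$. The sets constructible from $P$ in $M'$ form a submodel $M\ni P$ with the same numbers, which satisfies $\CC_k+\AC k$. All $\Sigma^1_2$ formulas with parameters in $M$ are absolute between $M$ and $M'$ (Sections VII.4--VII.6).
\end{enumerate}

Let $M=(N,\cS)$ be a model of $\ACA$, possibly nonstandard. We write $X\oplus Y$ for the join and $(X)_i$ for $\{j:\langle i,j\rangle\in X\}$. A \emph{$\Sigma^1_k$ map} is a map $X\mapsto\{i:\varphi(i,X)\}$ with $\varphi\in\Sigma^1_k$. A \emph{clone} on $M$ is a set of maps $\cS\to\cS$ that contains the arithmetical maps and, together with $F$ and $F'$, contains
\[
F\circ F',\qquad X\mapsto F(X)\oplus F'(X),\qquad\text{and a map $\hat F$ with }(\hat F(X))_i=F((X)_i).
\]
If $M\models\CC_k$, the finite compositions of $\Sigma^1_k$ maps form a clone $\cF_k(M)$. Indeed, passing from $F$ to $\hat F$, or to $X\oplus Y\mapsto F(X)\oplus Y$, preserves $\Sigma^1_k$ maps and commutes with composition.

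\section{Measures in $\HH_0$}\label{sec:meas}

A functional $A^2$ codes the set of those $X\in2^\N$ whose characteristic function it sends to $0$. Kreuzer's axiom $(\leb)$ asserts that some functional $\leb$ of degree $3$ assigns to each $A$ a real $\leb(A)\ge0$, depending only on the set coded, such that
\begin{enumerate}
\item $\leb(\emptyset)=0$,
\item $\leb(\bigcup_iA_i)=\sum_i\leb(A_i)$ for every sequence of disjoint sets, and
\item $\leb([s])=2^{-|s|}$ for every basic open set $[s]$.
\end{enumerate}

This does not say that sets are measurable in the classical sense, which we now define. Open and closed sets are always given by second order codes. In $\ACA$ an open set $U$ has a measure $m(U)$, the supremum of the measures of its finite subunions. By compactness, $m$ is monotone and countably subadditive. An \emph{approximation} to $A\subseteq2^\N$ is a sequence of clopen sets $C_n$ and open sets $U_n$ with
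\[
A\sd C_n\subseteq U_n,\qquad m(U_n)\le2^{-n}.
\]
We call $A$ \emph{measurable} if it has an approximation, and \emph{null} if it has one with all $C_n$ empty. The axiom $\Reg$ says that every set coded by a type $2$ functional is measurable. The second order schemata $\SLM$ and $\DLM$ say that every $\Sigma^1_2$ set, respectively every $\Sigma^1_2$ set with $\Sigma^1_2$ complement, is measurable.

These are our main results.

\begin{theorem}\label{thm:low}
Let $k\in\{0,1\}$. Every model of $\CC_k$ is the second order part of a model of $\HH_k+(\leb)+\Reg$.
\end{theorem}

The completeness theorem gives the following. Its case $k=0$, $T=\ACA$ contains the conservation theorem of \cite{Kre15}.

\begin{corollary}
Let $k\in\{0,1\}$ and let $T$ be any second order theory extending $\CC_k$. Then $\HH_k+(\leb)+\Reg+T$ is conservative over $T$ for all second order sentences.
\end{corollary}

\begin{theorem}\label{thm:two}
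The second order parts of the models of $\HH_2+(\leb)$ are exactly the models of $\CA2+\DLM$. Those of the models of $\HH_2+(\leb)+\Reg$ are exactly the models of $\CA2+\SLM$.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $2\le k\le\infty$. The theory $\HH_k+(\leb)$
\begin{enumerate}
\item is $\Pi^1_3$-conservative over $\CC_k$,
\item proves the same $\Pi^1_4$ sentences as $\CC_k+\DLM$, and
\item proves a $\Sigma^1_3$ sentence that is not provable in $\mathsf Z_2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Outline of the proofs]
Every clone is the degree $2$ part of a model of $\HH_0$ (Proposition~\ref{pro:types}). Suppose that each set in this model agrees with an arithmetical set on a ``large'' set. Then we can assign it the measure of that arithmetical set (Proposition~\ref{pro:large}).

For $k=0$ no exceptional set is needed. For $k=1$ large means conull. For $k=2$ a weaker notion of largeness works, provided $\DLM$ holds, and an argument in the style of Ulam shows that this proviso is necessary. For Theorem~\ref{thm:high} we first add random reals $r_0,r_1,\dots$ and call a set large if it contains all but finitely many of them.
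\end{proof}

\section{Construction of measures on definable sets}\label{sec:con}

The first lemma is well known; compare \cite{Yu93,ADR12,Kre15}.

\begin{lemma}[$\ACA$]\label{lem:arith}
For each arithmetical formula $\theta$, the set $\{X:\theta(X,P)\}$ has an approximation that is uniformly arithmetical in $P$. For measurable $A$, the number $m(A):=\lim_nm(C_n)$ does not depend on the approximation. The function $m$ is $\sigma$-additive on uniformly arithmetical sequences of sets.
\end{lemma}

\begin{proof}
Two approximations to one set satisfy $C_n\sd C'_l\subseteq U_n\cup U'_l$. So the limit exists and is well defined, and finite additivity passes to the limit.

We use induction on $\theta$. Atomic formulas define clopen sets, and the connectives are immediate. Let $(C^i_n,U^i_n)_n$ approximate $A_i$. Put
\[
V_n:=\bigcup_iC^i_{n+i+2},\qquad V'_n:=\bigcup_iU^i_{n+i+2},
\]
and let $C_n$ be the first finite subunion of $V_n$ with $m(V_n\setminus C_n)\le2^{-n-1}$. Then $(C_n,V'_n\cup(V_n\setminus C_n))_n$ approximates $\bigcup_iA_i$. For each $l$, the sets $\bigcup_{i<l}A_i$ and $\bigcup_{i<l}C^i_{n+i+2}$ agree outside $V'_n$. Hence $m(\bigcup_iA_i)=\lim_lm(\bigcup_{i<l}A_i)$.
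\end{proof}

Since $C_n\setminus U_n\subseteq A\subseteq C_n\cup U_n$, a measurable set either is null or contains a closed set of positive measure. A set is measurable iff it differs by a null set from an arithmetical set, for instance from $\liminf_nC_n$. If $(\leb)$ holds, then $\leb$ agrees with $m$ on open sets by $\sigma$-additivity, and hence on all measurable sets in its domain.

Let $C\subseteq2^\N\times\N^\N$, and let $\pr$ be the projection to $2^\N$. A \emph{piece} of $C$ is a set $[L]\subseteq C$, where $L$ is a finitely branching tree on $2\times\N$. By K\"onig's lemma $\pr[L]$ is closed, and we call its measure the \emph{size} of the piece. We call $C$ \emph{negligible} if all its pieces have size $0$.

The \emph{sum} of a sequence $(C_i)$ is $\{(X,\langle i\rangle^\frown y):(X,y)\in C_i\}$. Its projection is $\bigcup_i\pr C_i$. A piece of the sum splits into pieces of the $C_i$, so a sum of negligible sets is negligible.

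The next lemma is a form of the measurability of analytic sets, for which see \cite{AKY26}. We prove it by turning Choquet's argument \cite{Cho54} into a transfinite recursion.

\begin{lemma}[$\CA1$]\label{lem:cho}
The projection of a negligible $\Sigma^1_1$ set is null.
\end{lemma}

\begin{proof}
Absorbing the existential quantifier into the second coordinate gives a closed set with the same projection. Each of its pieces maps onto a piece of the original set of the same size. So we may assume that the set is $[T]$ for a tree $T$ on $2\times\N$.

For $s\in\N^{<\N}$ let $K_s$ be the clopen set of all $X$ such that $(X\res|s|,t)\in T$ for some $t\le s$, where $\le$ is pointwise. For rational $q>0$, the set $S_q:=\{s:m(K_s)>q\}$ is a tree. If $h$ were a path through $S_q$, the part of $T$ bounded by $h$ would give a piece with projection $\bigcap_lK_{h\res l}$, of size at least $q$. So every $S_q$ is well-founded.

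By arithmetical transfinite recursion on the trees $S_q$, for all $q$ at once, we define open sets $U_{q,s,e}$ of measure at most $q+2^{-e}$. If $s\notin S_q$, let $U_{q,s,e}:=K_s$. If $s\in S_q$, the set
\[
V:=\liminf_nU_{q,s^\frown\langle n\rangle,e+1}
\]
has measure at most $q+2^{-e-1}$ by $\sigma$-additivity. Let $U_{q,s,e}$ be an open superset of $V$ of measure at most $m(V)+2^{-e-1}$, obtained arithmetically by Lemma~\ref{lem:arith}.

Fix $(X,y)\in[T]$. By arithmetical transfinite induction, $X\in U_{q,s,e}$ for all $e$ and all $s$ with $s\ge y\res|s|$. For $s\notin S_q$ this is clear. For $s\in S_q$ the induction hypothesis applies to $s^\frown\langle n\rangle$ for all $n\ge y(|s|)$, so $X\in V$. Thus every $U_{q,\langle\rangle,e}$ contains $\pr[T]$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $j\in\{1,2\}$ and $M\models\CC_j$. If $j=1$, let $C_P$ be the set of paths of a tree arithmetical in $P$. If $j=2$, let $C_P$ be $\Pi^1_1$ in $P$. Some map in $\cF_j(M)$ assigns to each $P$ a sequence of pieces $[L_q]$ of $C_P$ such that, for $B:=\bigcup_q\pr[L_q]$, the set $C_P\setminus(B\times\N^\N)$ is negligible.
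\end{lemma}

We call $B$ a \emph{kernel} of $C_P$. It is an arithmetical subset of $\pr C_P$, and $(\pr C_P)\setminus B$ is the projection of a negligible set.

\begin{proof}
Consider the statement that $[L]$ is a piece of $C_P$ of size greater than the rational $q$. For $j=1$ it is arithmetical, because the extendible nodes of $L$ form an arithmetical set. For $j=2$ it is $\Pi^1_1$.

A map in $\cF_j(M)$ selects such a tree $L_q$ whenever there is one, and returns the empty tree otherwise. For $j=1$, use the normal form theorem and take the leftmost path, which is arithmetical in the $\Sigma^1_1$ set of extendible nodes. For $j=2$, use Kond\^o's theorem; the unique witness is the value of a $\Sigma^1_2$ map.

Let $c$ be the supremum of the sizes of the $[L_q]$. It bounds the size of every piece of $C_P$. Suppose that $C_P\setminus(B\times\N^\N)$ had a piece $[L]$ of size $\delta>0$. Choose $[L_q]$ of size greater than $c-\delta$. The two projections are disjoint, so $[L\cup L_q]$ has size greater than $c$, a contradiction.
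\end{proof}

\begin{lemma}[$\CA1+\DLM$]\label{lem:dlm}
The projection of a negligible $\Pi^1_1$ set contains no closed set of positive measure.
\end{lemma}

\begin{proof}
Let $C$ be negligible and $\Pi^1_1$, and let $K\subseteq\pr C$ be closed. Kond\^o's theorem gives $f\colon K\to\N^\N$ with $\Pi^1_1$ graph contained in $C$. The set
\[
\{0^{\langle i,j\rangle}1X: X\in K,\ f(X)(i)=j\}
\]
is $\Delta^1_2$, so it differs from an arithmetical set by a null set. Hence there are uniformly arithmetical sets $B_{i,j}$ and an arithmetical null set $Z$ such that, for $X\in K\setminus Z$, we have $f(X)(i)=j$ iff $X\in B_{i,j}$. The graph of $f$ on $K\setminus Z$ is then an arithmetical subset of $C$. By Lemma~\ref{lem:cho}, $K\setminus Z$ is null.
\end{proof}

The last lemma adapts Ulam's argument \cite{Ula30} so that it needs neither choice nor canonical codes for ordinals.

\begin{lemma}[$\HH_0+(\leb)$]\label{lem:ulam}
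Let $A$ and $Z$ be sets, $\preceq$ a total preorder on $Z$, and $f$, $g_0,g_1,\dots$ maps from $A$ to $Z$, all given by functionals. Suppose that for all $X,X'\in A$
\begin{enumerate}[label=(\alph*)]
\item the set $E_X:=\{Y\in A:f(Y)\preceq f(X)\}$ has $\leb(E_X)=0$, and
\item if $f(X)\prec f(X')$, then $f(X)$ is $\preceq$-equivalent to some $g_n(X')$.
\end{enumerate}
Then $\leb(A)=0$.
\end{lemma}

\begin{proof}
Suppose that $\leb(A)>0$. Since $\leb$ is a functional, so are
\[
u_n(X):=\leb\{Y\in A:g_n(Y)\prec f(X)\},\qquad
v_n(X):=\leb\{Y\in A:g_n(Y)\preceq f(X)\}.
\]
By (a), (b) and $\sigma$-additivity, each $X\in A$ has $u_n(X)<v_n(X)$ for some $n$. So $A$ is the union of the sets
\[
A_{n,q}:=\{X\in A:u_n(X)<q<v_n(X)\},\qquad n\in\N,\ q\in\mathbb Q .
\]
If $f(X)\prec f(X')$, then $v_n(X)\le u_n(X')$, so $X$ and $X'$ do not both lie in $A_{n,q}$. Thus $A_{n,q}\subseteq E_X$ for any $X\in A_{n,q}$. Every $A_{n,q}$ therefore has measure $0$, a contradiction.
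\end{proof}

\section{Model theory}\label{sec:mod}

\subsection{Type structures}

The following construction takes the place of term normalization. Its function spaces are modelled on those of quasi-Borel spaces \cite{HKSY17}.

\begin{proposition}\label{pro:types}
Let $\cF$ be a clone on $M=(N,\cS)\models\ACA$. There is a model $D(\cF)$ of $\HH_0$ with second order part $M$ and the following properties.
\begin{enumerate}
\item The sets coded in $D(\cF)$ are the sets $\{X:0\in F(X)\}$ with $F\in\cF$. Every sequence of sets in $D(\cF)$ has the form $(\{X:i\in F(X)\})_i$ with $F\in\cF$.
\item Let $\Theta$ assign an element of $\cS$ to each coded set. Suppose that for every $F\in\cF$ the map $P\mapsto\Theta(\{X:0\in F(X\oplus P)\})$ is in $\cF$. Then $\Theta$ is given by a functional of $D(\cF)$.
\item If $k$ is finite and $\cF$ contains the $\Sigma^1_k$ maps, then $D(\cF)\models\HH_k$.
\end{enumerate}
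\end{proposition}

\begin{proof}
For each type $\rho$ we define a set $D_\rho$ and a set $Q_\rho$ of maps $\cS\to D_\rho$, called \emph{plots}. Let $D_0:=N$, and let $u\in Q_0$ iff $X\mapsto\{u(X)\}$ is in $\cF$. Let $D_{\tau(\sigma)}$ consist of all $h\colon D_\sigma\to D_\tau$ such that $h\circ v\in Q_\tau$ for all $v\in Q_\sigma$. A map $u\colon\cS\to D_{\tau(\sigma)}$ is a plot iff
\[
\bigl(X\mapsto u(F(X))(v(X))\bigr)\in Q_\tau\qquad\text{for all }F\in\cF,\ v\in Q_\sigma .
\]
Directly from the definitions, constant maps are plots, and $u\circ F$ is a plot whenever $u$ is a plot and $F\in\cF$.

Call $h\colon D_{\sigma_1}\times\dots\times D_{\sigma_n}\to D_\tau$ \emph{admissible} if $X\mapsto h(v_1(X),\dots,v_n(X))$ is a plot whenever the $v_i$ are. Projections and application are admissible, and so are compositions of admissible functions. By the two closure properties of plots, currying the last argument of an admissible function gives an admissible function. So the fully curried form of an admissible function belongs to the structure. In particular the combinators do. Extensionality holds because the objects are actual functions.

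We next identify the low types. The map $X\mapsto\min X$, with $\min\emptyset:=0$, is a plot. If $f\in D_1$, then $F(X):=\{f(\min X)\}$ is in $\cF$, and $\hat F(\{\langle i,i\rangle:i\in N\})$ gives the graph of $f$. Conversely, a function whose graph lies in $\cS$ is in $D_1$, since applying it is arithmetical. Hence the second order part is $M$.

The same argument with a parameter shows that $u\colon\cS\to D_1$ is a plot iff the map sending $X$ to the graph of $u(X)$ is in $\cF$, and likewise for binary functions. Let $f_X$ be the function with graph $X$, or the zero function if $X$ is not a graph. It follows that
\begin{align*}
h\in D_2&\iff \bigl(X\mapsto\{h(f_X)\}\bigr)\in\cF,\\
u\in Q_2&\iff \bigl(X\oplus P\mapsto\{u(P)(f_X)\}\bigr)\in\cF .
\end{align*}
This gives (ii) and the first part of (i). For the second part, compose the sequence with the plot $P\mapsto\min P$ and use closure under $F\mapsto\hat F$.

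The successor, $R_0$ and $\mu$ are arithmetical in the graphs of their arguments, so they are admissible. So is $\mathsf S_k$ under the hypothesis of (iii). A term of type $0$ with parameters and free number variables defines a function of $M$, which gives $\Sigma^0_1$-induction. Finally, $\QFAC^{1,0}$ and arithmetical comprehension follow from $(\mu)$.
\end{proof}

\subsection{Large sets}

When a real is the value of a map on $\cS$, we represent it by the set of rationals below it. With $\mu$ one converts between this and a Cauchy code.

\begin{proposition}\label{pro:large}
Let $\cF$ be a clone on $M$. Fix a filter of subsets of $\cS$, called \emph{large}, such that
\begin{enumerate}[label=(L\arabic*)]
\item every closed set of $M$ of positive measure meets every large set, and
\item every $F\in\cF$ agrees with some arithmetical map on a large set.
\end{enumerate}
For $A$ coded in $D(\cF)$, put $\leb(A):=m(B)$, where $B$ is any arithmetical set that agrees with $A$ on a large set. This is well defined. Suppose also that
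\begin{enumerate}[label=(L\arabic*),start=3]
\item for every $F\in\cF$ the map $P\mapsto\leb(\{X:0\in F(X\oplus P)\})$ is in $\cF$.
\end{enumerate}
Then $D(\cF)\models(\leb)$. If the complement of every large set is contained in a null set of $M$, then $D(\cF)\models\Reg$.
\end{proposition}

\begin{proof}
A set $B$ exists by (L2). If $B'$ is another, then $B\sd B'$ misses a large set. By (L1) it contains no closed set of positive measure, so $m(B)=m(B')$. In particular $\leb$ has the right values on $\emptyset$ and on basic open sets.

Let $(A_i)$ be a sequence of disjoint sets in $D(\cF)$. By Proposition~\ref{pro:types}(i) and (L2), there is a uniformly arithmetical sequence $(B_i)$ that agrees with $(A_i)$ on a single large set. This remains true if $B_i$ is replaced by $B_i\setminus\bigcup_{j<i}B_j$. So $\sigma$-additivity follows from Lemma~\ref{lem:arith}.

By (L3) and Proposition~\ref{pro:types}(ii), $\leb$ is a functional of $D(\cF)$. Under the last hypothesis, $A\sd B$ is null, so $A$ is measurable.
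\end{proof}

\subsection{Random reals}\label{sec:random}

Fix $2\le k\le\infty$ and a countable model $M=(N,\cS)$ of $\CC_k+\AC k$. In this subsection $n,n',p$ are standard natural numbers and $n\ge1$. The indices $i,l$ range over $N$, and sequences indexed by them belong to $M$.

Let $\B_n$ be the algebra of arithmetical subsets of $(2^\N)^n$ modulo null sets, as computed in $M$. An element is coded by a sequence of clopen sets with $m(C_l\sd C_{l+1})\le2^{-l}$, which stands for $\liminf_lC_l$. By Lemma~\ref{lem:arith}, the measure, the order, the Boolean operations, and joins and meets of sequences are arithmetical in the codes. We regard $\B_n$ as a subalgebra of $\B_{n+1}$, number the factors $2^\N$ from $0$, and put $\B:=\bigcup_n\B_n$.

A \emph{symmetry} is an automorphism of $\B$ that, for some $n$, permutes the coordinates of the first $n$ factors by a permutation in $M$ and flips $M$-finitely many of them. An ultrafilter $G$ on $\B$ is \emph{generic} if it meets every dense subset of $\B\setminus\{0\}$ that is definable, with parameters, in $M$ expanded by a predicate for the standard numbers. There are countably many such sets, so every nonzero element lies in a generic. Symmetries take generics to generics. By density, a generic contains the join of a sequence in $\B_n$ iff it contains one of its terms.

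An \emph{$n$-name} is a sequence $\tau=(\tau_i)$ in $\B_n$, and $\tau^G:=\{i:\tau_i\in G\}$. Let $\cS[G]$ be the set of all $\tau^G$, for all $n$, and let $M[G]:=(N,\cS[G])$. Names with entries $0$ and $1$ show that $\cS\subseteq\cS[G]$. Let $\dot r_p$ be the natural $(p+1)$-name for the point of factor $p$, and let $r_p:=\dot r_p^G$. For a symmetry $\alpha$ we have $(\alpha\tau)^{\alpha G}=\tau^G$, so $M[\alpha G]=M[G]$.

A \emph{property} is a family $\psi$ of sets $\psi_G\subseteq\cS[G]$ with $\psi_{\alpha G}=\psi_G$ for all generics $G$ and symmetries $\alpha$. Every parameter-free formula defines one; several arguments, including numbers, are coded into one set. A \emph{value} of $\psi$ at an $n$-name $\tau$ is an element $\val{\psi(\tau)}\in\B_n$ such that
\[
\tau^G\in\psi_G\iff\val{\psi(\tau)}\in G\qquad\text{for all generic }G .
\]
Values are unique, and hence $\val{\psi(\alpha\tau)}=\alpha\val{\psi(\tau)}$.

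By induction, arithmetical formulas have values, with codes arithmetical in the code of $\tau$; number quantifiers become joins and meets. So $M[G]$ satisfies arithmetical comprehension. Each nonempty $\tau^G$ has a least element, because $\bigvee_i\tau_i=\bigvee_i(\tau_i\setminus\bigvee_{l<i}\tau_l)$. Thus $M[G]\models\ACA$. The same induction shows, for arithmetical $\theta$ with parameters in $M$, that
\begin{equation}\label{eq:point}
M[G]\models\theta(r_0,\dots,r_{n-1})\iff\text{the class of }\{x:\theta(x)\}\text{ lies in }G .
\end{equation}
In particular there are parameter-free arithmetical maps $\Phi_n$ with
\begin{equation}\label{eq:eval}
\tau^G=\Phi_n(w,r_0,\dots,r_{n-1})\qquad\text{whenever $w$ codes the $n$-name $\tau$.}
\end{equation}

\begin{lemma}\label{lem:exists}
Let $\psi$ be a property that has a value at every name, and fix $n$. Suppose that the relation $c\le\val{\psi(\sigma)}$, for $c\in\B_{n+1}$ and $(n+1)$-names $\sigma$, is $\Sigma^1_j$ over $M$, where $1\le j\le k$ and $j$ is finite. Then $\chi(X):\equiv\exists Y\,\psi(Y\oplus X)$ has a value at every $n$-name $\tau$. The relation $b\le\val{\chi(\tau)}$ is $\Sigma^1_j$, and a map in $\cF_k(M)$ takes each code of $\tau$ to a code of $\val{\chi(\tau)}$.
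\end{lemma}

\begin{proof}
Call $c\in\B_{n+1}$ \emph{good} if $c\le\val{\psi(\sigma\oplus\tau)}$ for some $(n+1)$-name $\sigma$. This is a $\Sigma^1_j$ condition. Let $(c_l)$ be a sequence of good elements. By $\AC j$ there is a sequence of witnesses $\sigma^l$. Put $c'_l:=c_l\setminus\bigvee_{l'<l}c_{l'}$ and $\sigma_i:=\bigvee_l(c'_l\wedge\sigma^l_i)$. If $c'_l\in G$, then $\sigma^G=(\sigma^l)^G$. So $\sigma$ witnesses that $\bigvee_lc_l$ is good.

By $\Sigma^1_j$-comprehension the supremum of the measures of good elements exists, and by $\AC j$ some sequence of good elements approaches it. The join $v$ of this sequence is good and has maximal measure. Hence $v$ is the largest good element.

Flips in factor $n$ fix $\tau$ and so preserve goodness. Therefore they fix $v$, and the zero-one law gives $v\in\B_n$. In detail, let $C$ be clopen with $m(C\sd v)<\varepsilon$. Average the indicator function of $C$ over all flips of the coordinates of factor $n$ on which $C$ depends. The set where the average exceeds $1/2$ is a clopen element of $\B_n$ within $2\varepsilon$ of $v$.

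We check that $v$ is the value. If $v\in G$, then $\chi$ holds of $\tau^G$, because $v$ is good. Conversely, suppose that $d:=\val{\psi(\rho\oplus\tau)}\in G$ for an $n'$-name $\rho$, where $n'>n$. Choose a symmetry $\alpha$ that fixes the first $n$ factors pointwise, maps the coordinates of factors $n,\dots,n'-1$ onto those of factor $n$, and maps those of factor $n'$ onto those of factors $n+1,\dots,n'$. Then $\alpha d=\val{\psi(\alpha\rho\oplus\tau)}$ is good. So $d\le\alpha^{-1}v=v$, and $v\in G$.

Finally, $b\le v$ iff $b$ is good, which is $\Sigma^1_j$. For clopen $C$ and rational $q$, we have $m(v\wedge C)>q$ iff some good $b\le C$ has $m(b)>q$. The set of these pairs $(C,q)$ is the value of a $\Sigma^1_j$ map. It determines all distances $m(v\sd C)$, and so a code of $v$, arithmetically.
\end{proof}

If $b\le\val{\psi(\tau)}$ is $\Sigma^1_j$ with $j\ge1$, then $b\le\val{\neg\psi(\tau)}$ is $\Pi^1_j$, since it says that no nonzero $d\le b$ lies below $\val{\psi(\tau)}$. By induction on $j$, every parameter-free $\Sigma^1_k$ formula therefore has values, and their codes are given by maps in $\cF_k(M)$.

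\begin{proposition}\label{pro:random}
For every generic $G$, the model $M[G]$ is the second order part of a model of $\HH_k+(\leb)$.
\end{proposition}

\begin{proof}
An \emph{operator} is a family $\Gamma$ of maps $\Gamma_G\colon\cS[G]\to\cS[G]$ such that
\begin{enumerate}[label=(\alph*)]
\item $\Gamma_{\alpha G}=\Gamma_G$ for all generics $G$ and symmetries $\alpha$, and
\item for each $n$ some $\gamma_n\in\cF_k(M)$ takes codes of $n$-names to codes of $n$-names, with $\Gamma_G(\tau^G)=(\gamma_n\tau)^G$ for all generic $G$.
\end{enumerate}
We have just seen that parameter-free $\Sigma^1_k$ maps are operators. Operators are closed under the three clone operations, because $\cF_k(M)$ is. So the maps $X\mapsto\Gamma_G(X\oplus P)$, with $\Gamma$ an operator and $P\in\cS[G]$, form a clone $\cF[G]$ on $M[G]$ that contains all $\Sigma^1_k$ maps.

For finite $k$ it follows that $D(\cF[G])\models\HH_k$. Let $k=\infty$ and let $\Gamma$ be an operator. The property $0\in\Gamma_G(X)$ has values, and for each $n$ they are definable over $M$. By Lemma~\ref{lem:exists}, the map $P\mapsto\{0:\exists X\ 0\in\Gamma_G(X\oplus P)\}$ is an operator. By Proposition~\ref{pro:types}(ii), a functional of $D(\cF[G])$ decides whether a set is empty. Together with $\mu$ this gives $(\exists^3)$.

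Call a subset of $\cS[G]$ large if it contains $r_p$ for all sufficiently large standard $p$. We verify the hypotheses of Proposition~\ref{pro:large}.

(L1). Let $\tau^G$ be a binary tree whose set of paths has positive measure. For some rational $q>0$, the value $b$ of ``$\tau$ is a tree with at least $q2^l$ nodes of length $l$, for every $l$'' lies in $G$. Let $0\ne c\le b$, and let $p$ be any standard number so large that $c\in\B_p$ and $\tau$ is a $p$-name. Factor $p$ is independent of $\B_p$, so
\[
m\bigl(c\wedge\val{\dot r_p\res l\in\tau}\bigr)=2^{-l}\sum_{s\in2^l}m(c\wedge\tau_s)\ge q\,m(c).
\]
For the inequality, note that each atom of the finite algebra generated by these $\tau_s$ that meets $c$ lies below at least $q2^l$ of them. The elements on the left decrease with $l$, so $c\wedge\val{\dot r_p\in[\tau]}\ne0$. By genericity, $r_p\in[\tau^G]$ for arbitrarily large standard $p$.

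(L2). Let $\Gamma$ be an operator and $\tau$ an $n$-name. Put $w:=\gamma_{n+1}(\dot r_n\oplus\tau)\in\cS$ and $r:=(r_0,\dots,r_{n-1})$. By \eqref{eq:eval}, $\Gamma_G(r_n\oplus\tau^G)=\Phi_{n+1}(w,r,r_n)$ for every generic $G$. Apply this to $\alpha G$, where $\alpha$ exchanges factors $n$ and $p>n$. By (a) we get
\begin{equation}\label{eq:large}
\Gamma_G(X\oplus\tau^G)=\Phi_{n+1}(w,r,X)\qquad\text{for $X=r_p$, $p\ge n$.}
\end{equation}
The right side is arithmetical in $X$, with parameters in $M[G]$.

(L3). By (L1) and (L2), a measure $\leb_G$ is defined for every generic $G$. Given an operator $\Gamma$, put
\[
\Lambda_G(P):=\leb_G(\{X:0\in\Gamma_G(X\oplus P)\}).
\]
It suffices to show that $\Lambda$ is an operator. Condition (a) holds because $G$ and $\alpha G$ give the same $r_p$ for large $p$, and hence the same large sets. By \eqref{eq:large} and Lemma~\ref{lem:arith}, applied in $M[G]$, we have $\Lambda_G(\tau^G)=\Psi(w,r)$ for a parameter-free arithmetical map $\Psi$ that depends only on $n$. A map in $\cF_k(M)$ computes $w$ from $\tau$, and an $n$-name for $\Psi(w,r)$ is arithmetical in $w$. This gives (b).
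\end{proof}

\section{The Proofs}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $M\models\CC_k$ and $\cF:=\cF_k(M)$. If $k=0$, let $\cS$ be the only large set. If $k=1$, call a set large if its complement is contained in a null set of $M$. In both cases (L1) holds. We claim:
\begin{itemize}
\item[$(*)$] For each $F\in\cF$ there are an arithmetical map $\Phi$ and a map $W\in\cF$ such that $\{X:F(X\oplus P)=\Phi(X\oplus W(P))\}$ is large for every $P$.
\end{itemize}
This implies (L2), and with Lemma~\ref{lem:arith} it implies (L3). The theorem then follows from Propositions~\ref{pro:types} and~\ref{pro:large}.

For $k=0$ the claim is trivial. For $k=1$ we use induction on the number of $\Sigma^1_k$ maps composed in $F$, starting from the identity. Suppose that $\Phi,W$ work for $F$, and let $J$ be a $\Sigma^1_k$ map. By the normal form theorem,
\[
\{X:i\in J(\Phi(X\oplus Q))\}=\pr C_{i,Q}
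\]
for a family $C_{i,Q}$ as in Lemma~\ref{lem:kernel}. That lemma gives $W'\in\cF$ such that $W'(Q)$ codes kernels $B_{i,Q}$ of $C_{i,Q}$ for all $i$. There is an arithmetical map $\Phi'$ with $\Phi'(X\oplus W'(Q))=\{i:X\in B_{i,Q}\}$. Thus
\[
J(\Phi(X\oplus Q))=\Phi'(X\oplus W'(Q))
\]
outside the projection of the sum, over $i$, of the sets $C_{i,Q}\setminus(B_{i,Q}\times\N^\N)$. This sum is negligible, so by Lemma~\ref{lem:cho} the equation holds on a large set. Taking $Q=W(P)$ shows that $\Phi'$ and $W'\circ W$ work for $J\circ F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $M\models\CA2+\DLM$ and $\cF:=\cF_2(M)$. Call a set large if its complement is contained in the projection of a negligible $\Pi^1_1$ set. The large sets form a filter, because sums of negligible sets are negligible. Condition (L1) is Lemma~\ref{lem:dlm}. The induction for $(*)$ goes through with $k=2$: the sum occurring in it is now a negligible $\Pi^1_1$ set, so the equation holds on a large set by definition. Hence $D(\cF)\models\HH_2+(\leb)$.

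If $M\models\SLM$, the projection of a negligible $\Pi^1_1$ set is measurable, and so null by Lemma~\ref{lem:dlm}. Then $D(\cF)\models\Reg$ as well.

For the converses, it is clear that $\HH_2+\Reg$ proves $\SLM$. Now argue in $\HH_2+(\leb)$. We first show that
\begin{equation}\label{eq:neg}
\leb(\pr C)=0\qquad\text{for every negligible $\Pi^1_1$ set $C$.}
\end{equation}
There are linear orders $O(X,y)$, arithmetical in $X$ and $y$, such that $(X,y)\in C$ iff $O(X,y)$ is a well-order. Let $A:=\pr C$, and let $X\mapsto y_X$ be a Kond\^o uniformization of $C$. Let $Z$ be the set of well-orders, preordered by embeddability. Put $f(X):=O(X,y_X)$. Let $g_n(X)$ be the initial segment of $f(X)$ below $n$, or the empty order if $n$ is not in the field. All these objects are given by functionals, using $\mathsf S_2$.

By comparability of well-orders, the preorder is total and hypothesis (b) of Lemma~\ref{lem:ulam} holds. For $X\in A$, the set
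\[
\{(Y,y):O(Y,y)\text{ embeds in }f(X)\}
\]
is a $\Sigma^1_1$ subset of $C$, and so is negligible. Its projection contains $E_X$ and is null by Lemma~\ref{lem:cho}. This gives hypothesis (a), and \eqref{eq:neg} follows.

Finally, let $\pr C$ and $\pr C'$ be complementary, with $C,C'$ both $\Pi^1_1$. Let $B,B'$ be kernels of $C,C'$. By \eqref{eq:neg}, the complement of $B\cup B'$ has $\leb$-measure $0$. It is arithmetical, so it is null. Thus $\pr C$ differs from $B$ by a null set. This proves $\DLM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
(i) Let $M'$ be a countable model of $\CC_k$ and $\exists P\,\pi(P)$, with $\pi\in\Pi^1_2$. Take a witness $P$ and the submodel $M\ni P$ from (F3). Then $M\models\pi(P)$. Let $G$ be generic for $M$. By Proposition~\ref{pro:random}, it suffices to show that every $\Pi^1_2$ statement true in $M$ stays true in $M[G]$.

Suppose that $M\models\forall Y\exists Z\,\theta(Y,Z)$ with $\theta$ arithmetical, and let $Y\in\cS[G]$. By \eqref{eq:eval}, $Y=\Phi_n(w,r)$ with $w\in\cS$ and $r=(r_0,\dots,r_{n-1})$. Identify $(2^\N)^n$ with $2^\N$. The normal form theorem gives a tree $T\in\cS$ such that
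\[
X\in\pr[T]\iff\exists Z\,\theta(\Phi_n(w,X),Z)
\]
holds both in $M$ and in $M[G]$. In $M$ we have $\pr[T]=2^\N$. By Lemmas~\ref{lem:kernel} and~\ref{lem:cho}, $M$ contains a sequence of pieces $[L_q]$ of $[T]$ with $m(\bigcup_q\pr[L_q])=1$. Both $X\in\pr[L_q]$ and $[L_q]\subseteq[T]$ are arithmetical statements, by K\"onig's lemma. So by \eqref{eq:point}, in $M[G]$ we have $r\in\pr[L_q]\subseteq\pr[T]$ for some $q$. Hence $M[G]\models\exists Z\,\theta(Y,Z)$.

(ii) By Theorem~\ref{thm:two}, $\HH_k+(\leb)$ proves $\CC_k+\DLM$. Conversely, let $M'$ be a countable model of $\CC_k+\DLM$, and suppose that $M'\models\forall Y\exists Z\,\psi(P,Y,Z)$ with $\psi\in\Pi^1_1$. Take $M\ni P$ and $G$ as before. It suffices to prove the same statement in $M[G]$.

Given $Y=\Phi_n(w,r)$, consider the $\Pi^1_1$ set
\[
C:=\{(X,Z):\psi(P,\Phi_n(w,X),Z)\},
\]
whose parameters lie in $M$. In $M'$ its projection is $2^\N$. By Lemmas~\ref{lem:kernel} and~\ref{lem:dlm}, $M'$ contains a sequence of pieces $[L_q]$ of $C$ with $m(\bigcup_q\pr[L_q])=1$. The existence of such a sequence is a $\Sigma^1_2$ statement, so there is one in $M$. Being a piece of $C$ is $\Pi^1_1$, and so persists in $M[G]$ by the proof of (i). Now \eqref{eq:point} gives $r\in\pr C$ in $M[G]$, as required.

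(iii) By G\"odel's $\Sigma^1_2$-good well-ordering, there is a parameter-free $\Sigma^1_2$ formula $\nu(X)$ that, in $L$, selects exactly one member of each class of sets modulo finite differences. Let $\sigma$ say that some class does not have exactly one member satisfying $\nu$. This sentence is $\Sigma^1_3$. It is false in $L$, so $\mathsf Z_2$ does not prove it.

Argue in $\HH_2+(\leb)$ and suppose that $\sigma$ fails. Then $V:=\{X:\nu(X)\}$ is $\Delta^1_2$, since $X\notin V$ iff another member of the class of $X$ lies in $V$. By Theorem~\ref{thm:two}, $V$ differs from an arithmetical set $B$ by a null set. The translates of $B$ by finite sets all have the same measure, and they partition $2^\N$ up to a null set. This contradicts $\sigma$-additivity.
\end{proof}

The step in (ii) is an arithmetical counterpart of the known connection between $\Delta^1_2$-measurability and $\Sigma^1_3$-absoluteness for random forcing; see \cite{Ike10}.

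\begin{remark}
If a measurable cardinal is consistent with $\mathsf{ZFC}$, then for $k\ge3$ part (ii) fails for $\Sigma^1_4$ sentences. In $L[U]$ all $\Sigma^1_2$ sets are measurable (Solovay), and there is a $\Sigma^1_3$-good well-ordering of the reals (Silver); see \cite[\S14, \S20]{Kan03}. So in $L[U]$ a parameter-free $\Sigma^1_3$ formula defines a function $X\mapsto(g_n(X))_n$ such that ``$Y=g_n(X)$ for some $n$'' is a total preorder $Y\preceq X$.

The statement that this formula defines no such function is $\Sigma^1_4$, and is not provable in $\mathsf Z_2+\SLM$. But $\HH_3+(\leb)$ proves it. Otherwise Lemma~\ref{lem:ulam}, with $A=Z=2^\N$ and $f$ the identity, would give $\leb(2^\N)=0$.
\end{remark}

\section{Extension: Baire property and choice}\label{sec:ext}

Let $\mathsf{BP}$ say that every set coded by a type $2$ functional differs from an open set by a subset of a countable union of closed nowhere dense sets. Kreuzer's $\Pi^1_2$-conservation theorem allows this axiom, and so does ours. The models also accommodate countable choice, by the argument that Hunter \cite{Hun08} gave in the absence of $(\leb)$.

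\begin{theorem}
Theorem~\ref{thm:low} for $k=0$ remains true if $\mathsf{BP}$ is added. For $k\in\{0,1\}$, the theory $\HH_k+(\leb)+\Reg+\QFAC^{0,1}$ proves exactly the same second order sentences as $\AC{k+1}$. For $k=0$ one may again add $\mathsf{BP}$.
\end{theorem}

\begin{proof}
Every set coded in $D(\cF_0(M))$ is arithmetical. Such sets have the Baire property, uniformly and provably in $\ACA$, by induction on the defining formula as in the last section of \cite{Kre15}. For a countable union, take the union of the open sets and collect the nowhere dense sets. For a complement, take the exterior of the open set and add its boundary to the nowhere dense sets.

In $\HH_k$ every $\Pi^1_k$ formula is equivalent to a quantifier-free one, so $\QFAC^{0,1}$ gives $\AC{k+1}$. Conversely, let $M\models\AC{k+1}$. Then $M\models\CC_k$, and the maps in $\cF_k(M)$ have $\Sigma^1_{k+1}$ graphs. So a quantifier-free formula $\mathsf A(n,f)$ with parameters from $D(\cF_k(M))$ defines a $\Sigma^1_{k+1}$ relation over $M$. Choice in $M$ yields a sequence of witnesses, and this sequence is an object of $D(\cF_k(M))$.
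\end{proof}

\begin{remark}
One cannot add $\QFAC$ in all types, since it contradicts $\HH_0+\Reg$. Let $\mathbf 1$ be the constant type $2$ functional with value $1$. By extensionality,
\[
\forall\Theta^3,A^2\,\exists f\,\bigl(\Theta(A)\ne\Theta(\mathbf 1)\to A(f)\ne1\bigr),
\]
and $\QFAC$ gives a functional $E(\Theta,A)$ that selects $f$. For $X\in2^\N$, let $A_X$ be $0$ on the finite modifications of $X$ and $1$ elsewhere. Let $\Theta_X(A)$ be $0$ if $A$ vanishes at some finite modification of $X$, and $1$ otherwise. Then $E(\Theta_X,A_X)$ is a finite modification of $X$, and by extensionality it depends only on the class of $X$. Its fixed points form a Vitali set, which is not measurable.
\end{remark}

\end{document}
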